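# Knörrer periodicity for wrapped Fukaya categories by doubling a stop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs proved that Auroux's Fukaya category of a singular hypersurface $f^{-1}(0)\subset X$ is the Fukaya–Seidel category of $(X\times\mathbb C,zf)$. We give a proof in which no holomorphic curve is counted. Both categories turn out to be the same quotient of the category of $X$ stopped at two fibres of $f$. The proof needs neither idempotent completion nor a hypothesis on the other fibres of $f$.

## 1. Statement

Let $X\subset\mathbb C^N$ be a smooth affine variety, $f$ a regular function on $X$, and $F=f^{-1}(t)$ for small $t\ne0$. We write $\mathcal W$ for twisted complexes over the partially wrapped Fukaya category. Grading and orientation data are pulled back from $X$. The category $\mathcal W(X,f)$ is the one that Jeffs [J, §2] attaches to the value $0$; we recall it in §4.1.

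The Orlov functor $\cup:\mathcal W(F)\to\mathcal W(X,f)$ has a right adjoint $\cap$, a priori with values in modules. As in [J, §2.1], the natural transformation $s$ is defined by the exact triangle
$$\mu\xrightarrow{\ s\ }\mathrm{id}\longrightarrow\cap\cup .$$
Its geometric interpretation in terms of monodromy is needed neither there nor here. The localization $\mathcal W(F)[s^{-1}]$ is the quotient by the objects $\cap\cup L$. Auroux proposed it as the Fukaya category of $f^{-1}(0)$.

**Theorem 1.** *For sufficiently small $t\neq0$, the functor $\cap$ takes values in $\mathcal W(F)$, and there is a quasi-equivalence*
$$\mathcal W(f^{-1}(t))[s^{-1}]\simeq\mathcal W(X\times\mathbb C,zf).$$

**Previous results.** The analogue for coherent sheaves is due to Orlov [O] and, in general, Hirano [H]. On the symplectic side, smooth hypersurfaces were treated by Abouzaid–Auroux–Katzarkov [AAK] and Abouzaid–Smith [AS]. The main theorem of [J] is Theorem 1 after idempotent completion, assuming that $f^{-1}(0)$ is the only critical fibre. Its proof, the only one I know, has four parts:

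1. an equivalence $\mathcal W(F)\simeq\mathcal W(X\times\mathbb C,z(f-t))$, proved by comparing moduli spaces of disks;
2. a split-generation theorem for $\mathcal W(X,f)$, proved by Viterbo restriction;
3. a stop removal from $z(f-t)$ to $zf$;
4. an isomorphism of $A_\infty$-modules, proved by a second comparison of moduli spaces for all operations.

**What is new.** Our proof dispenses with parts 1, 2 and 4, and never uses $z(f-t)$. Its only Floer-theoretic inputs are general properties of $\mathcal W$ from [GPS], on which [J] also rests. It removes the hypothesis on critical fibres. It also removes the idempotent completion, which [J] expected to be necessary.

The idea is as follows. Over each direction $\arg z$, the stop of $zf$ is a copy of $F$, and this copy turns once around the boundary of $X$. Flatten the circle of directions onto an interval. Over the interval we see two copies of $F$, which are adjacent at each end, in opposite orders. The Künneth theorem and stop removal then compute the category (§3). Section 4 checks that the Stein geometry of $zf$ gives this picture.

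The use of stop removal comes from [J]. The two decompositions of a category with a doubled stop are the "spherical swap" of Sylvan [Sy2], after Halpern-Leistner–Shipman.

## 2. Tools

We write $\mathfrak c_M$ for the core of a Liouville manifold $M$. For a Liouville hypersurface $F\subset\partial_\infty M$, we write $\hat F$ for its completion and $F^\sigma$ for its time-$\sigma$ Reeb translate. The *cone* over a stop is the set of points that flow to it. A codimension-two Liouville domain in $M\setminus\mathfrak c_M$ counts as a Liouville hypersurface if the flow embeds it in $\partial_\infty M$.

As usual, we round corners, perturb Stein structures to generic Weinstein structures, and cylindrize products of Lagrangians. We ignore shifts of objects. The following facts are from [GPS].

**(G1) Invariance** (Theorem 1.4, Corollary 3.9). We have $\mathcal W(M,F)\simeq\mathcal W(M,\mathfrak c_F)$. A contact isotopy of a stop induces an equivalence. So does a smooth family of pairs $(M_\tau,F_\tau)$. The latter equivalence commutes with Orlov functors and moves each Lagrangian through a family avoiding $\mathfrak c_{F_\tau}$.

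**(G2) Wrapping triangle and stop removal** (Theorems 1.10, 1.20). Suppose an isotopy from $L$ to $L'$ crosses the stop once, transversally at a Legendrian point. Then $L$, $L'$ and the linking disk at that point form an exact triangle. If $\mathfrak f\subset\mathfrak g$ are stops with $\mathfrak g\setminus\mathfrak f$ mostly Legendrian, then $\mathcal W(M,\mathfrak f)$ is the quotient of $\mathcal W(M,\mathfrak g)$ by the linking disks of $\mathfrak g\setminus\mathfrak f$.

**(G3) Handles** (Theorem 1.13, Corollary 1.29). For a Weinstein pair, $\mathcal W(M,F)$ is generated by the cocores of $M$ and the linking disks of $F$. The linking disks are the images of the cocores of $F$ under the Orlov functor. Attaching a subcritical handle away from $F$ does not change the category.

**(G4) Stabilization** (Theorems 1.5, 1.13). For a Weinstein pair, $L\mapsto L\times i\mathbb R$ is an equivalence
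$$\mathcal W(M,F)\to\mathcal W\big((M,F)\times(\mathbb C,\pm\infty)\big).$$
For a cocore $\Delta$, pushing $i\mathbb R$ towards $\pm\infty$ turns $\Delta\times i\mathbb R$ into the corresponding linking disk of $\mathfrak c_M\times\{\pm\infty\}$.

**(G5) Doubling** (§0, Example 10.7). Let $F^\sigma$, $0\le\sigma\le\sigma_1$, be disjoint. The Orlov functor $i:\mathcal W(F^0)\to\mathcal W(M,F^0\sqcup F^{\sigma_1})$ is fully faithful. Also $\operatorname{Hom}(iL,K)=0$ if $\partial_\infty K$ misses the cores of all these $F^\sigma$. Both statements hold because $iL$, when wrapped, runs directly into the stop.

We also use the standard normal form near a stop; see [E, Proposition 2.9] and [Sy1, §2].

**(N)** Let $(M,F)$ be a Weinstein pair, and give $\mathbb C_w$ the radial form $\frac12|w|^2d\arg w$. After a compactly supported deformation near the cone over $F$, the manifold $M$ is still Weinstein, and there is an open embedding $\hat F\times\mathbb C_w\to M$ preserving Liouville forms, such that:

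- (a) $\mathfrak c_M$ meets the image in $\mathfrak c_F\times\mathbb R_{\le0}$;
- (b) for $|\vartheta|<\pi$, the set $\mathfrak c_F\times e^{i\vartheta}\mathbb R_{>0}$ is the cone over the core of a small translate $F^{\sigma(\vartheta)}$, where $\sigma(0)=0$ and $\sigma'>0$;
- (c) the cocores miss the image, and each linking disk of $F^{\sigma(\vartheta)}$ is isotopic to a cocore in the complement of that stop.

Concretely, the cone over a Reeb flow box is an open subset of $\hat F\times\{(r,\sigma)\}$ with form $\lambda_F+r\,d\sigma$. One adds $d(\chi h)$, where $h(r,\sigma)$ creates a saddle followed by a radial source, far out on the ray $\sigma=0$, and $\chi$ is a cutoff in the cylindrical coordinate of $\hat F$. The embedding is the flow-out of $F\times(\text{a disk about the source})$. The new cocores are the cylindrized products of the cocores of $F$ with the unstable curve of the saddle.

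## 3. The suspension of a loop of pages

Let $M$ be a Weinstein manifold, the completion of a Liouville domain $M_0$ with boundary contact form $\alpha$.

Let $G_q$ be a smooth family of Liouville hypersurfaces in $(\partial M_0,\alpha)$. Its *movie* (compare [E, §3.3]) is
$$\{(x,q,p):x\in G_q,\ p_0\le p\le p_1\}\subset(\partial M_0\times T^*\mathbb R,\ \alpha-p\,dq).$$
Identify nearby $G_q$ along Reeb lines. Then $\alpha$ pulls back to $\lambda_{G_q}+e\,dq$, where $e$ is the Reeb speed of the family, and $\partial_q$ lies in the kernel of $d\alpha$. So the Liouville field of the movie is
$$Z_{G_q}+(p-e)\partial_p. \tag{1}$$
Hence the field points out of the faces over each $q$ whenever $p_0<e<p_1$, which we always assume. The flow preserves $q$, and the core does not depend on $p_0$ or $p_1$.

A *loop of pages* is a smooth family $F_\theta$, $\theta\in\mathbb R/2\pi\mathbb Z$, of pairwise disjoint Liouville hypersurfaces with positive Reeb speed, such that $F=F_0$ and $F_\pi$ are Weinstein. Its *suspension* is its movie over the circle:
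$$H=\{(x,z)\in\partial M_0\times\mathbb C:\ x\in F_{-\arg z},\ r_0\le|z|\le r_1\}.$$
This is a Liouville hypersurface in $\partial_\infty(M\times\mathbb C)$.

We may deform the Liouville form of $\mathbb C$. We may also replace $-\arg z$ by any clockwise parametrization $\theta$ of $\partial_\infty\mathbb C$, extended to be constant on Liouville trajectories. These changes only deform the pair $(M\times\mathbb C,H)$.

**Theorem 2.** *For a loop of pages, $\cup:\mathcal W(F)\to\mathcal W(M,F)$ has a right adjoint, and $\mathcal W(M\times\mathbb C,H)\simeq\mathcal W(F)[s^{-1}]$.*

*Proof.* **Step 1: choose coordinates.** Near $\theta=0$ the pages are graphs $\sigma=k_\theta$ in a Reeb flow box, with $k_0=0$ and $\partial_\theta k_\theta>0$. Interpolate between $k_\theta$ and a small positive multiple of $\theta$. After this deformation the pages near $F_0$ are its Reeb translates. Do the same at $\pi$, and apply (N) to both $F_0$ and $F_\pi$.

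Write $z=q+ip$ and give $\mathbb C$ the Liouville form
$$\beta=-p\,dq+d(a(q)p),\qquad Z_\beta=a\,\partial_q+(1-a')p\,\partial_p.$$
Here $a$ is odd, vanishes exactly on $[-2,2]$, and satisfies $0\le a'\le\frac12$, with $a'=\frac12$ at infinity. The core of $\mathbb C$ is $[-2,2]$. The vertical lines $\ell_q$ with $|q|\le2$ are invariant under the flow. Over $|q|\le2$, the hypersurface $H$ is the movie of two disjoint pages, one for $p>0$ and one for $p<0$.

**Step 2: straighten the two ends.** Take a thin ellipse in $\mathbb C$ with long axis $[-3,3]$. It is transverse to $Z_\beta$. Parametrize its part in $\{q\ge1\}$ clockwise as $z(\vartheta)$, with $z(0)=3$ and $z^*\beta=-\frac12d\vartheta$. Since the ellipse is thin, $|\vartheta|<\pi/2$ on this arc.

Choose $\theta$ so that $F_{\theta(z(\vartheta))}=F^{\sigma(\vartheta)}$. By (1) and (N)(b), the cone over $\mathfrak c_H$ in $\{q\ge1\}$ is $\mathfrak c_F\times C$. Here $C\subset\mathbb C_w\times\mathbb C$ is the flow-out of the Legendrian arc $(e^{i\vartheta},z(\vartheta))$.

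Write $w=u+iv$, and regard $\mathbb C_w\times\mathbb C$ as $T^*\mathbb R^2_{v,q}$ with momenta $(-u,p)$. The Liouville form is
$$u\,dv-p\,dq+d\big(ap-\tfrac12uv\big).$$
Its Liouville field covers $Y=\frac v2\partial_v+a\,\partial_q$, and the form restricts to $d(YS-S)$ on the graph of $dS$.

The arc projects to $(\sin\vartheta,q(\vartheta))$. Along this curve $q$ decreases as $|v|$ increases, while $Y$ decreases neither $q$ nor $|v|$. So the curve meets each trajectory of $Y$ in
$$B=\{q\ge1\}\setminus\{v=0,\ q\le2\}$$
exactly once, transversally. Therefore $C$ is the graph of $dS$ for a function $S$ on $B$ with $YS=S$.

Choose a path of functions $\chi_\tau(q)$ starting at $\chi_0=1$, with $\chi_\tau=1$ near $q=1$ and $\chi_\tau=1-\tau$ for $q\ge\frac32$. Since $Y\chi_\tau=0$, the sets
$$\mathfrak c_F\times\operatorname{graph}d(\chi_\tau S)$$
are cones. They miss the core of $M\times\mathbb C$ by (N)(a). Their motion is generated, up to sign, by the homogeneous Hamiltonian $(\partial_\tau\chi_\tau)S$. Cutting off the corresponding contact Hamiltonian gives a contact isotopy of $\partial_\infty(M\times\mathbb C)$ supported in $\{q>1\}$.

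At $\tau=1$ the cone over $q\ge\frac32$ has closure $\mathfrak c_F\times i\mathbb R\times[\frac32,\infty)$. Over $1\le q\le2$, the function $\chi_1S$ has the form $v^2k_\pm(q)$ on $\pm v>0$. So $\arg w$ depends only on $q$ on each of these two branches. The stop there is thus still the core of the movie of two distinct Reeb translates.

Treat the left end in the same way, using $F_\pi$ and $z\mapsto-z$. We have now moved $\mathfrak c_H$ by a contact isotopy to a stop $\Lambda$ with the following properties.

- Over $|q|\le2$, it is the core of the movie of a family $G_q=G^1_q\sqcup G^2_q$ of pairs of pages. The family is constant on each of $\pm q\ge\frac32$. The strand $G^1$ comes from $p>0$.
- Over $\pm q\ge\frac32$, the larger stop
$$\Lambda^+=\Lambda\cup(\mathfrak c_M\times\{\pm\infty\})$$
equals the product stop of $(M,G_{\pm2})\times(\mathbb C,\pm\infty)$.
- At $q=2$, the pages $G^1$ and $G^2$ lie at $w=-i\infty$ and $w=+i\infty$ in the chart (N) for $F_0$. At $q=-2$ they lie in the opposite order in the chart for $F_\pi$, because $z\mapsto-z$ exchanges the strands.

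**Step 3: apply Künneth and stop removal.** The product stop of $(M,G)\times(\mathbb C,\pm\infty)$ is the core of a Liouville hypersurface [E, §3.2]. This hypersurface consists of $G\times(\text{a disk in }\mathbb C)$ and two copies of $M_0$, joined by handles $G\times T^*[0,1]$. Over $|q|\le2$ it is the movie of the constant family $G$.

Take the ends of these hypersurfaces for $G_{-2}$ and $G_2$, and join them by the movie of $G_q$. By (1), the result is a Liouville hypersurface with core $\Lambda^+$. Contract the path $G_q$ to the constant path $G_2$, keeping it locally constant near both ends. By (G1) and (G4), we obtain an equivalence
$$\mathcal C:=\mathcal W(M,G_2)\ \simeq\ \mathcal W(M\times\mathbb C,\Lambda^+),\qquad L\mapsto L\times\ell_2 .$$

The set $\Lambda^+\setminus\Lambda$ is mostly Legendrian. By (G4), its linking disks are the objects $\Delta\times\ell_2$ and $\Delta\times\ell_{-2}$, where $\Delta$ runs over the cocores of $M$.

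Let $\Delta_q$ be the transport of $\Delta_{-2}=\Delta$ along the path $G_q$. The isotopy $\Delta_q\times\ell_q$ misses $\Lambda^+$, so $\Delta\times\ell_{-2}\cong\Delta_2\times\ell_2$. Let $\mathcal D_1\subset\mathcal C$ be generated by the cocores $\Delta$, and $\mathcal D_2\subset\mathcal C$ by their transports $\Delta_2$. Stop removal gives
$$\mathcal W(M\times\mathbb C,H)\simeq\mathcal C/\langle\mathcal D_1,\mathcal D_2\rangle. \tag{2}$$

**Step 4: identify the quotient.** Let $\mathcal A_k\subset\mathcal C$ be generated by the linking disks of $G^k_2$. We claim that, for $k=1,2$,
$$\operatorname{Hom}(\mathcal A_k,\mathcal D_k)=0,\qquad\text{and $\mathcal A_k,\mathcal D_k$ generate $\mathcal C$.} \tag{3}$$

Let $k=1$. The vanishing follows from (G5) and (N). By (G3), the category $\mathcal C$ is generated by $\mathcal A_1$, $\mathcal A_2$ and $\mathcal D_1$. By (N)(c), each linking disk of $G^2_2$ is isotopic to a cocore, crossing only $G^1_2$. The wrapping triangle then shows that $\mathcal A_2$ is generated by $\mathcal A_1$ and $\mathcal D_1$.

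For $k=2$, apply the same argument in $\mathcal W(M,G_{-2})$, where the order of the strands is reversed, and transport the result by (G1). This proves (3).

Thus we have two semiorthogonal decompositions of $\mathcal C$. The Orlov functor $i:\mathcal W(F)\to\mathcal C$ of $G^1_2$ is an equivalence onto $\mathcal A_1$, by (G3) and (G5). By the first decomposition, $i$ has a right adjoint $i^R$, which induces $\mathcal C/\mathcal D_1\simeq\mathcal W(F)$. By the second, the stop removal functor
$$j:\mathcal C\to\mathcal C/\mathcal A_2\simeq\mathcal W(M,F)$$
has a right adjoint $j^R$ with essential image $\mathcal D_2$.

Since $\cup=j\,i$, its right adjoint is $\cap=i^Rj^R$. Therefore
$$\mathcal C/\langle\mathcal D_1,\mathcal D_2\rangle\simeq\mathcal W(F)/i^R\mathcal D_2=\mathcal W(F)/\operatorname{im}\cap .$$
Finally, the unit–counit identity makes $\cap K$ a retract of $\cap\cup\cap K$, and a retract of a zero object is zero. So the quotients by $\operatorname{im}\cap$ and by $\operatorname{im}\cap\cup$ agree. Together with (2), this proves the theorem. ∎

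## 4. From $zf$ to a suspension

### 4.1 Potentials

A *potential* on a smooth affine variety $V$ is an exhausting strictly plurisubharmonic function $\psi$. Its Liouville form is $\lambda_\psi=-\frac12d\psi\circ J$, and its Liouville field $Z_\psi$ is a positive multiple of its Kähler gradient. In this normalization
$$\lambda_{|z|^2}=|z|^2\,d\arg z,\qquad\lambda_{\log|z|^2}=d\arg z.$$
Write $\phi_V$ for the squared norm of the given embedding, and $\phi=\phi_X$.

Let $g$ be a regular function on $V$ and $\delta>0$ a small radius. A *fibrewise critical point* is a critical point of $\psi$ on a fibre of $g$. Call $(\psi,b)$ *admissible* if:

- (A1) $Z_\psi|g|>0$ on $\{|g|=\delta,\ \psi\le b\}$;
- (A2) $\psi<b$ at all critical points in $\{|g|\le\delta\}$ and at all fibrewise critical points in $\{|g|=\delta\}$.

Then $\{|g|\le\delta,\ \psi\le b\}$ is a Liouville domain. The truncated fibres over the circle of radius $\delta$ are Liouville hypersurfaces in its boundary, and $\mathcal W(V,g)$ is the category stopped at one of them. This is the construction of [J, §2], which uses $\psi=\phi_V(1+D|g|^{2m})$.

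We need the freedom to change the potential. All control at infinity comes from the next lemma, whose proof follows [Se, §4b].

**Lemma 3.** *Let $h_i=|P_i|^2$ for finitely many polynomial maps $P_i$ on $V$. There is a finite set $\Sigma\subset\mathbb C$, containing the critical values of $g$, with the following property.*

*Let $\xi_n=\sum_ia_{in}\,dh_i(x_n)$, with bounded coefficients $a_{in}\ge0$. Suppose that, for some $j$, we have $h_j(x_n)\to\infty$ and $\inf_na_{jn}h_j(x_n)>0$. Then $\xi_n\ne0$ for large $n$. If also $g(x_n)$ converges in $\mathbb C\setminus\Sigma$, then $\xi_n|_{\ker dg}\ne0$ for large $n$.*

*Proof.* Choose a smooth compactification with simple normal crossings boundary on which $[1:g]$ and all $[1:P_i]$ extend. Let $\Sigma$ be the set of finite critical values of $g$ on $V$ and on the boundary strata.

Passing to a subsequence, assume $x_n$ tends to a boundary point $x$. Take coordinates centred at $x$ in which the boundary is $y_1\cdots y_k=0$. If $g(x)\in\mathbb C\setminus\Sigma$, we can take $g-g(x)$ as another coordinate.

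Each $1+h_i$ is a positive smooth function times $\prod_l|y_l|^{-m_{il}}$, with $m_{il}\ge0$. Hence the vector field $\zeta=-\sum_{l\le k}|y_l|\partial_{|y_l|}$ satisfies
$$\zeta h_i=(m_i+o(1))(1+h_i),\qquad m_i=\textstyle\sum_lm_{il}.$$
Consider the terms of $\xi_n(\zeta)$. Those with $m_i=0$ tend to zero. The others are eventually nonnegative, and the $j$-th is bounded away from zero. So $\xi_n(\zeta)>0$ for large $n$. In the second case, $\zeta g=0$. ∎

Call a path of potentials *tame* if its critical points, and its fibrewise critical points over a neighbourhood of the circle of radius $\delta$, stay in a compact set. By Lemma 3, for small $\delta$ the linear path from $\phi_V$ to $\phi_V(1+D|g|^{2m})$ is tame. Note that its fibrewise critical points are just those of $\phi_V$.

**Lemma 4.** *Admissible potentials joined by a tame path give deformation equivalent pairs.*

*Proof.* Let $\psi_\tau$ be the path, and let $b^0,b^1$ be the given levels at its ends. Choose $b\ge b^0,b^1$ satisfying (A2) for every $\psi_\tau$. Let $\chi=\chi(|g|)$ be convex and nondecreasing, with $\chi=0$ on $[0,\delta']$ and $\chi(\delta)=1$.

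Adding $k\chi$, for $0\le k\le1$, can create critical points in $\{|g|\le\delta\}$ only at fibrewise critical points with $|g|\ge\delta'$. So, for $\delta'$ close to $\delta$, tameness shows that (A2) persists if we add $k$ to the level.

Let $\xi$ be the lift of the radial unit vector that is orthogonal to the fibres. Adding $k\chi$ does not change $\xi$, and the gradient of $|g|$ is a positive multiple of $\xi$. Hence
$$Z_{\psi+k\chi}|g|\ \text{ has the sign of }\ \xi\psi+k\chi'. \tag{4}$$
So $(\psi_i+k\chi,\,b^i+k)$ is admissible for $i=0,1$. Since $\chi'(\delta)\ge1/(\delta-\delta')$, every $(\psi_\tau+\chi,\,b+1)$ is also admissible for $\delta'$ close to $\delta$.

Now turn on $\chi$, raise the level to $b+1$, follow the path, and undo the first two moves. ∎

### 4.2 The stop as a graph

Put $U=X\setminus f^{-1}(0)$. For $0<\epsilon,c\le1$ define potentials
$$\psi=\epsilon\phi+|f|^2\ \text{ on }X,\qquad\psi_c=\psi-c\log|f|^2\ \text{ on }U.$$
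By $\psi_0$ we now mean $\psi$ on $X$. For a regular value $b$, let $X_b$ be the completion of $\{\psi\le b\}$, and set
$$\Gamma_{c,b}=\{(x,z):\ \psi_c(x)\le b,\ |z|^2=c,\ zf(x)>0\}.$$
The form $\lambda_\psi+|z|^2d\arg z$ restricts to $\lambda_{\psi_c}$ on this graph. So $\Gamma_{c,b}$ is a Liouville hypersurface. We write $b=\infty$ for any level above all critical values.

**Lemma 5.** $\mathcal W(X\times\mathbb C,zf)\simeq\mathcal W(X_\infty\times\mathbb C,\Gamma_{c,\infty})$.

*Proof.* Let $\eta$ be the small radius used for $zf$. For $0<\kappa\le1$ consider the potential
$$\Psi_\kappa=\psi+c\log(\kappa+|z/\eta|^2).$$
The linear path from $\phi_{X\times\mathbb C}$ to $\Psi_\kappa$ is tame, by Lemma 3 for the functions $\phi_{X\times\mathbb C},\phi,|f|^2,|z|^2$. We check that $\Psi_\kappa$ is admissible for small $\kappa$.

Each fibre over the circle is a copy of $U$, on which $\Psi_\kappa$ equals $\psi_{c,\kappa}=\psi+c\log(\kappa+|f|^{-2})$. We have
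$$d\psi_{c,\kappa}=\epsilon\,d\phi+d|f|^2+\frac{c\,d|f|^{-2}}{\kappa+|f|^{-2}}=\epsilon\,d\phi+\Big(1-\frac{c}{|f|^2+\kappa|f|^4}\Big)d|f|^2. \tag{5}$$
Apply Lemma 3 on $U$, using the first expression where $|f|\le1$ and the second where $|f|\ge1$. It shows that the critical points of $\psi_{c,\kappa}$ stay in one compact set for all $\kappa\in[0,1]$. The critical points of $\Psi_\kappa$ itself form the compact set $\operatorname{crit}\psi\times\{0\}$. So one level $b$ satisfies (A2) for all $\kappa$.

On $\{|zf|=\eta,\ \Psi_\kappa\le b\}$, the point $x$ lies in the compact set $\{\psi_c\le b\}\subset U$. There $Z\log|f|^2$ is bounded independently of $\kappa$, while $Z\log|z|^2=1+1/(\kappa|f|^2)$. So (A1) holds for small $\kappa$.

The moment map identifies the $z$-plane, with its new Liouville form, with the standard disk $\{|z|^2<c\}$. Our domain contains all zeros of $Z$, so its completion is $X_\infty\times\mathbb C$. In the standard coordinate the stop is
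$$\{\psi_{c,\kappa}\le b,\ \ |z|^2=c/(1+\kappa|f|^2),\ \ zf>0\}.$$
Letting $\kappa\to0$ deforms it to $\Gamma_{c,b}$. Apply Lemma 4 and (G1). ∎

### 4.3 Critical points near the zero fibre

Take $\Sigma$ from Lemma 3 for $g=f$ and $h_1=\phi$. Fix $0<\rho<1$ such that the closed disk of radius $\rho$ contains no nonzero point of $\Sigma$. Put $b_0=\rho^2/2$. For $c\le\rho^2$ we have $\psi_c>b_0$ on $\{|f|\ge\rho\}$. Call a critical point *inner* if $|f|\le\rho$, and *outer* otherwise.

**Lemma 6.** *Let $\delta$ be sufficiently small. For all sufficiently small $\epsilon$ and all $c\in[0,\delta^2]$, the inner critical values of $\psi_c$ are less than $b_0$. As $\epsilon\to0$, the inner critical values of $\psi$ tend to $0$, and the inner critical points of $\psi_{\delta^2}$ stay in a compact set and approach $\{|f|=\delta\}$.*

*Proof.* We make three observations about inner critical points, using the first expression in (5) with $\kappa=0$.

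(i) As $\epsilon\to0$, we have $\epsilon\phi\to0$ uniformly in $c$. Otherwise Lemma 3 applies with $h_j=\phi$.

(ii) Suppose $\epsilon\to0$ and $f\to w\ne0$ along a sequence. The points are fibrewise critical for $\phi$, so they stay in a compact set by Lemma 3. Passing to the limit in $d\psi_c=0$ gives $c\to|w|^2$. In particular $|f|^2\le c+o(1)$, uniformly in $c$.

(iii) For fixed $c>0$, Lemma 3 with $h_j=|f|^{-2}$ gives a bound $|f|\ge m(c)>0$ for all $\epsilon\in(0,1]$. The best such bound in $(0,\rho]$ is a semialgebraic function of $c$, because the equation $d\psi_c=0$ is real algebraic. So $m(c)\ge c^k$ for some $k$ and all small $c$.

The inner critical values are therefore at most $c-2kc\log c+o(1)$, where $0\log0=0$. This proves the first two claims. The last follows from (ii) and (iii). ∎

### 4.4 The outer handles do not contribute

**Lemma 7.** *With $\delta$ and $\epsilon$ as in Lemma 6,*
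$$\mathcal W(X\times\mathbb C,zf)\simeq\mathcal W(X_{b_0}\times\mathbb C,\Gamma_{\delta^2,b_0}).$$

*Proof.* By Lemma 6, the hypersurfaces $\Gamma_{c,b_0}$ for $0<c\le\delta^2$ form a smooth family. By Lemma 5, it then suffices to lower $b$ from $\infty$ to $b_0$ for one very small $c$.

Perturb $\psi$ near its outer critical points to make them nondegenerate, with distinct values. By Lemma 3 and (5), the outer critical points of $\psi_c$ stay in a compact set as $c\to0$. So for small $c$ they are small perturbations of those of $\psi$. Let $b_0\le b'<b$ be regular values with exactly one critical point $y$ between them. Since $\psi_c\ge(1-c)\psi$, we have $\Gamma_{c,b}\subset X_b\times\mathbb C$ for small $c$. We claim that
$$\mathcal W(X_b\times\mathbb C,\Gamma_{c,b})\simeq\mathcal W(X_b\times\mathbb C,\Gamma_{c,b'})\simeq\mathcal W(X_{b'}\times\mathbb C,\Gamma_{c,b'}).$$
The second equivalence is (G3), since $y$ gives a subcritical handle of $X_b\times\mathbb C$. The first functor removes one stable manifold from the stop. By (G2), we only need to show that its linking disk is zero when $y$ has index $\dim_{\mathbb C}X$.

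Let $\Delta\subset X_b$ be the cocore of $y$. On the core of $\{\psi_c\le b\}$ we have $\psi\le\psi(y)+o(1)$ as $c\to0$. So this core meets $\Delta$ only near $y$, where it is $C^1$-close to the stable manifold of $y$. Thus $\partial_\infty(\Delta\times\mathbb C)$ meets the core of $\Gamma_{c,b}$ exactly once, transversally, in some direction $\arg z=\theta_0$.

Take a line $\gamma\subset\mathbb C$ with radial ends and zero action, contained in a narrow open wedge away from $\theta_0$. Move one end almost once around the circle, so that $\gamma$ again lies in such a wedge. During this isotopy $\Delta\times\gamma$ crosses the stop exactly once.

The initial and final Lagrangians both lie over narrow wedges. A small rotation of $z$ is a positive isotopy that misses the stop and displaces each of them from itself. So both are zero objects. By the wrapping triangle, the linking disk is zero too. ∎

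### 4.5 Proof of Theorem 1

Put $\delta=|t|$ and $c=\delta^2$. Choose $R$ above all fibrewise critical values of $\phi$ over a neighbourhood of the circle $|f|=\delta$.

For small $\epsilon$, the pair $(\psi,\ c+\epsilon(R+1))$ is admissible for $(X,f)$. Indeed, (A1) holds because $\epsilon\,\xi\phi+2\delta>0$ on the relevant compact set, as in (4), and (A2) follows from Lemma 6. The linear path from $\phi$ to $\psi$ is tame by Lemma 3. So by Lemma 4, the resulting domain $M_0$ computes $\mathcal W(X,f)$, $\cup$ and $s$. It contains exactly the inner critical points, so its completion is $M=X_{b_0}$.

The fibres $F_\theta=\{f=\delta e^{i\theta},\ \phi\le R\}$ form a loop of pages in $\partial M_0$. Their speed is positive, because the Reeb direction is $J\xi$ and $\lambda_\psi(J\xi)=\frac12\xi\psi>0$. It remains to deform $\Gamma_{c,b_0}$ to the suspension $H$ of this loop.

For $0\le\tau\le1$, let $N_\tau\subset M\times\mathbb C$ be defined by
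$$zf>0,\qquad\phi\le R,\qquad|f|^2=c+(1-\tau)\nu,\qquad|z|^2=c-\tau\nu,\qquad|\nu|\le\nu_0.$$
We choose $\nu_0$ small first, and then $\epsilon$ small.

*Each $N_\tau$ is a Liouville domain.* It fibres over the annulus with coordinates $(\nu,\arg f)$, and its Liouville form is $\epsilon\lambda_\phi+\nu\,d\arg f$. Split its tangent spaces into the fibre direction and the $d\lambda_\phi$-orthogonal complement. The vertical part of the Liouville field is the Liouville field of the fibre, which increases $\phi$ along $\{\phi=R\}$. As $\epsilon\to0$, the horizontal part tends to the lift of $\nu\partial_\nu$, which has size $O(\nu_0)$. So the field points outward on all faces.

*Each $N_\tau$ embeds in $\partial_\infty(M\times\mathbb C)$.* The same splitting shows that, near the pages, $Z_\psi$ converges as $\epsilon\to0$ to a field with $Z|f|^2=|f|^2$. So every point of $N_\tau$ is within flow time $O(\nu_0)$ of $\partial M_0\times\mathbb C$, which each trajectory meets at most once. Along these short segments the function $\tau|f|^2+(1-\tau)|z|^2$ has positive derivative, and on $N_\tau$ it equals $c$.

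Now $N_1=H$. By Lemma 6, the subdomain $N_0\subset\Gamma_{c,b_0}$ contains all the critical points of $\psi_c$ in $\Gamma_{c,b_0}$, so the two have the same core. Lemma 7, (G1) and Theorem 2 give
$$\mathcal W(X\times\mathbb C,zf)\simeq\mathcal W(M\times\mathbb C,N_0)\simeq\mathcal W(M\times\mathbb C,H)\simeq\mathcal W(F_0)[s^{-1}].$$
Rotating $F_0$ to $F_{\arg t}$, whose completion is $f^{-1}(t)$, finishes the proof. ∎

Taking idempotent completions of both sides of Theorem 1 gives the main theorem of [J].
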